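\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EA}{\mathcal{E}_{\mathcal{A}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Optimal Constant in the Operator Algebra Version of Watrous' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kribs, Levick, Pereira and Rahaman proved that a unital quantum channel fixing an operator algebra becomes mixed unitary when it is mixed with the trace-preserving conditional expectation onto that algebra. The weight $p$ they allow on the channel has order $1/D$, where $D$ is the dimension of the commutant. We show that for every algebra the optimal weight satisfies $1/p=\frac12\log D-\Theta(\log\log D)$, with absolute constants. When the commutant has small blocks, or few blocks, we identify the second term as $-(2+o(1))\log\log D$. This covers the completely depolarizing channel of Watrous' original theorem. It also covers the diagonal algebra, where it gives the second term of the complex Grothendieck constant of the complete graph.
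\end{abstract}

\section{Introduction}

Mixed unitary channels are the quantum channels that can be implemented with unitaries and classical randomness alone. They are unital, but from dimension three onward not every unital channel is mixed unitary. It is natural to ask how much noise removes the difference. Watrous \cite{Wat} showed that $p\Phi+(1-p)\delta_d$ is mixed unitary for every unital channel $\Phi$ on $M_d$ when $p\le 1/(d^2-1)$, where $\delta_d$ is the completely depolarizing channel. Kribs, Levick, Pereira and Rahaman \cite{KLPR} replaced $\delta_d$ by the trace-preserving conditional expectation onto any algebra $\cA$ fixed by $\Phi$. They obtained a weight of order $1/D$, where $D=\dim\cA'$. Their theorem is the main tool in the proof that semigroups of unital channels are eventually mixed unitary \cite{BD}.

Logarithmic bounds are known in two neighbouring settings. For the diagonal algebra, the reciprocal of the best weight is the complex Grothendieck constant of the complete graph. The logarithmic growth of constants of this kind goes back to \cite{NRT,CW,AMMN}, and Wu and Yang \cite{WY} recently located this one between $\frac12\log d-(2+o(1))\log\log d$ and $\frac12\log d+O(1)$. For general unital channels, Kotowski and Kotowski \cite{KK} proved that $1/\log d$ is the optimal order of the success probability in a different model, which allows an ancilla qubit and postselection.

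In this paper we show that one law governs all algebras: the reciprocal of the best weight is $\frac12\log D-\Theta(\log\log D)$. For the scalar and diagonal algebras, among others, we show that the coefficient of $\log\log D$ is exactly $-2$. The upper bounds start from Gaussian rounding with truncation, as in \cite{NRT,CW}. The main additional ingredient is an exact formula that turns a contraction into a random unitary, with enough freedom left over to absorb the truncation error. The sharp second term uses a constrained random walk in the style of Lovett and Meka \cite{LM}. The lower bound extends to all algebras the covering constructions found in \cite{AMMN,KK,WY}.

Section~2 fixes notation and states the results, and Section~3 proves the main theorem. Section~4 treats commutants with small blocks, including the diagonal algebra. Section~5 treats commutants with few blocks, including the scalar algebra, and records what remains open.

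\section{Background}

\subsection{Preliminaries}

Logarithms are natural, and $C$ denotes an absolute constant whose value may change. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. Gaussian vectors and Brownian motions are complex, and a standard Gaussian variable has $\E|g|^2=1$.

Let $\cA\subseteq M_d$ be a unital $*$-subalgebra, and let $\mathcal F(\cA)$ be the set of unital channels that fix $\cA$ pointwise. A unital channel lies in $\mathcal F(\cA)$ exactly when its Kraus operators, in any representation, lie in the commutant $\cA'$ \cite{Kri}. In particular, a mixed unitary channel in $\mathcal F(\cA)$ uses only unitaries from $\cA'$. The trace-preserving conditional expectation $\EA$ is the average of $X\mapsto UXU^*$ over Haar distributed $U\in\cA'$. Multiplicities play no role, so we identify $\cA'$ with the block diagonal algebra
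\[
\cB=\bigoplus_{k=1}^r M_{n_k}\subseteq M_N,\qquad\text{and put}\qquad N=\sum_k n_k,\quad D=\sum_k n_k^2,\quad b=\max_k n_k .
\]

For $X=\oplus_kX_k\in\cB$, let
\[
\omega(X)=\sum_k n_k\tr X_k,\qquad \tau(X)=\bigoplus_k \frac{\tr X_k}{n_k}\,I_{n_k}.
\]
As in \cite{KLPR}, we make $\cB$ into a Hilbert space $\cH$ with $\langle X,Y\rangle=\omega(Y^*X)$. We write $L_A$ and $R_A$ for left and right multiplication by $A\in\cB$ on $\cH$, and we identify a central element with its multiplication operator. For a Hermitian operator $Q$ we put $Q[X]=\langle QX,X\rangle$. Note that
\begin{equation}\label{marg}
L_A[X]=\omega(AXX^*),\qquad R_A[X]=\omega(AX^*X),\qquad \tr L_A=\tr R_A=\omega(A).
\end{equation}
The covariance of a centred random $X\in\cH$ is $\Cov(X)=\E|X\rangle\langle X|$.

A completely positive map $\Phi$ with Kraus operators $K_i\in\cB$ is encoded, linearly and injectively, by its Choi operator $J(\Phi)=\sum_i|K_i\rangle\langle K_i|$ on $\cH$. The orthogonality relations for Haar unitaries give $J(\EA)=I$. We call a family of matrices $K_i$ \emph{substochastic} if $\sum_iK_i^*K_i\le I$ and $\sum_iK_iK_i^*\le I$. By \eqref{marg}, for families in $\cB$ this is a linear condition on the Choi operator.

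\subsection{Formulation of the Problem}

\begin{definition}
Let $p(\cA)$ be the largest $p\in[0,1]$ such that $p\Phi+(1-p)\EA$ is mixed unitary for all $\Phi\in\mathcal F(\cA)$.
\end{definition}

All smaller weights then work too, by convexity. The main theorem of \cite{KLPR} says that $1/p(\cA)\le D-1$ if $r=1$ and $D>1$, and that $1/p(\cA)\le D+\sum_{k:n_k>1}(n_k^2-1)$ if $r>1$. We prove the following.

\begin{theorem}\label{main}
For every unital $*$-algebra $\cA\subseteq M_d$ with $D=\dim\cA'\ge16$,
\[
\frac12\log D-2\log\log D-\log\log\log D-C\ \le\ \frac1{p(\cA)}\ \le\ \frac12\log D-\frac34\log\log D+C .
\]
\end{theorem}

So the weight $p=2/\log D$ works as soon as $D$ exceeds an absolute constant. The numerator $2$ cannot be increased along any sequence of algebras with $D\to\infty$. At the two ends of the range of block structures, the lower bound is also sharp to second order.

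\begin{theorem}\label{second}
Under the same hypotheses,
\begin{align}
\frac1{p(\cA)}&\le \log\bigl(b\sqrt D\bigr)-2\log\log D+C,\label{small}\\
\frac1{p(\cA)}&\le \log N-2\log\log D+C(\log\log D)^{3/4}.\label{few}
\end{align}
Since $N\le\sqrt{rD}$, it follows that
\[
\frac1{p(\cA)}=\frac12\log D-(2+o(1))\log\log D\qquad\text{whenever } D\to\infty \text{ and } \min(b,r)=(\log D)^{o(1)}.
\]
\end{theorem}

\section{Proof of Main Result}

\subsection{The Dual Problem}

Call a Hermitian operator $Q$ on $\cH$ \emph{balanced} if $\tr QL_A=\tr QR_A=0$ for all $A\in\cB$. In particular $\tr Q=0$. Put
\[
\mu(Q)=\max\{Q[U]:U\in\cB\text{ unitary}\},\qquad
\gamma(Q)=\max\Bigl\{\sum_iQ[K_i]:(K_i)\subseteq\cB\text{ substochastic}\Bigr\}.
\]
Both numbers are nonnegative, the first because the Haar average of $Q[U]$ is $\tr Q$.

\begin{lemma}\label{dual}
Let $0<p\le1$. If $\mu(Q)\ge p$ for every balanced $Q$ with $\gamma(Q)=1$, then $p(\cA)\ge p$.
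\end{lemma}

\begin{proof}
By \eqref{marg}, $J(\Phi)-I$ is balanced for every $\Phi\in\mathcal F(\cA)$. Suppose $I+p(J(\Phi)-I)$ is not in the compact convex hull of the operators $|U\rangle\langle U|$. Separation inside the affine space $I+\{\text{balanced operators}\}$ gives a balanced $Q$ with $0\le\mu(Q)<p\tr QJ(\Phi)\le p\gamma(Q)$. Rescaling $Q$ gives a contradiction.
\end{proof}

In all proofs of upper bounds we fix a balanced $Q$ with $\gamma(Q)=1$ and a substochastic family $K_1,\dots,K_q$ attaining the maximum. We write
\[
\rho=|Q|/\|Q\|_1,\qquad V:\C^q\to\cH,\quad Vx=\sum_ix_iK_i .
\]
The semidefinite program defining $\gamma(Q)$ and its dual are strictly feasible. Hence there are $A_1,A_2\ge0$ in $\cB$ such that $M=L_{A_1}+R_{A_2}$ satisfies $M\ge Q$ and $\tr M=1$. From $1=\tr QVV^*\le\tr MVV^*\le\tr M=1$ we get
\begin{equation}\label{slack}
QV=MV,\qquad\text{and the matrix }\Lambda=V^*MV\ge0\text{ has trace }1 .
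\end{equation}

\subsection{Gaussian Series}

Part (i) of the next lemma is known \cite{HT,Buc}, and we recall its short proof.

\begin{lemma}\label{gauss}
Let $G=\sum_ig_iK_i$, where $(K_i)\subseteq M_n$ is substochastic and $g$ is a standard Gaussian vector.
\begin{enumerate}
\item[(i)] $\E(G^*G)^m\le m!\,I$ and $\E(GG^*)^m\le m!\,I$ for all $m\geq 1$.
\item[(ii)] $\E\tr(G^*G-s)_+^2\le2ne^{-s}$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Wick's formula writes the expectation as a sum of $m!$ terms, one for each pairing. Read a term from right to left. Replace the first occurrence of each summation index by the column $(K_i)_i$ or $(K_i^*)_i$, and the second by the corresponding row, each tensored with an identity. This exhibits the term as a product of contractions.

(ii) Write $G=\sum_j\sqrt{x_j}\,u_jv_j^*$ with orthonormal bases $(u_j)$ and $(v_j)$. The matrix $a_{jl}=\sum_i|u_j^*K_iv_l|^2$ has row and column sums at most $1$. Gaussian integration by parts gives
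\[
\E\tr(G^*G)^m=\sum_i\sum_{e=0}^{m-1}\E\tr K_i^*(GG^*)^eK_i(G^*G)^{m-1-e}
=\E\sum_{j,l}a_{jl}\sum_{e=0}^{m-1}x_j^ex_l^{m-1-e}.
\]
Thus for every polynomial $\varphi$,
\[
\E\sum_j\int_0^{x_j}\varphi(u)\,du=\E\sum_{j,l}a_{jl}\int_0^1\varphi\bigl(\theta x_j+(1-\theta)x_l\bigr)\,d\theta .
\]
Each side integrates $\varphi$ against a finite positive measure on $[0,\infty)$. By (i) these measures have an exponential moment, so they coincide.

Now take the nonnegative convex function $\varphi(u)=2(u-s)_+$, and put $f(s)=\E\tr(G^*G-s)_+^2$. We obtain
\[
f(s)\le\E\sum_{j,l}a_{jl}\frac{\varphi(x_j)+\varphi(x_l)}2\le\E\sum_j\varphi(x_j)=-f'(s).
\]
Since $f(0)\le2n$, the claim follows.
\end{proof}

Write $X\preceq X'$ if $\E\varphi(X)\le\E\varphi(X')$ for all nonnegative convex $\varphi$. The function $X\mapsto\tr(X^*X-u+1)_+^2$ is convex, being the sum of an even convex function over the singular values. So if $X\preceq\sqrt t\,G$ with $0<t\le1$, then
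\begin{equation}\label{count}
\E\,\#\{\text{singular values of }X\text{ that are}\ge\sqrt u\}\le2ne^{-(u-1)/t}\qquad(u\ge1).
\end{equation}

Let $B_t$ be a standard Brownian motion in $\C^q$ and let $P_t$ be a predictable process of orthogonal projections. We call
\[
z_t=\int_0^t(I-P_u)\,dB_u
\]
a \emph{walk}, and we define its \emph{cost} as $\int_0^1(\E\rank P_t)^{1/2}dt$. Only $P_t=0$ is needed for Theorem~\ref{main}.

\begin{lemma}\label{walk}
Every walk satisfies $z_t\preceq B_t$. If its cost is at most $\delta_0=10^{-10}$, then $\Prob(\Lambda[z_1]\ge1)\ge1/200$.
\end{lemma}

\begin{proof}
Let $B'$ be an independent copy of $B$. Then $z_t+\int_0^tP_u\,dB'_u$ is a standard Brownian motion, and its conditional expectation given $B$ is $z_t$. This proves the first claim.

Put $\sigma=\|\Lambda\|_2$ and $\xi=\Lambda[B_1]-1$. Then $\xi$ is a linear combination of independent centred exponential variables, with $\E\xi^2=\sigma^2$ and $\E\xi^4\le9\sigma^4$. H\"older's inequality gives $\E\xi_+=\frac12\E|\xi|\ge\sigma/6$. Also $\E\xi_+\le\sigma/12+\sigma\,\Prob(\xi\ge\sigma/12)^{1/2}$. Hence $\Prob(\xi\ge\sigma/12)\ge1/144$.

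Let $\delta$ be the cost and let $y=B-z$. Since $\tr P_t\Lambda(I-P_t)=0$, It\^o's formula gives
\[
\Lambda[B_1]-\Lambda[z_1]=\Lambda[y_1]+2\operatorname{Re}\int_0^1\langle dz_t,\Lambda y_t\rangle+2\operatorname{Re}\int_0^1\langle\Lambda z_t,dy_t\rangle .
\]
We have $\E\Lambda[y_1]=\int\E\tr\Lambda P_t\,dt\le\sigma\delta$. The first stochastic integral has second moment at most
\[
\E|\Lambda y_1|^2=\int_0^1\E\tr\Lambda^2P_t\,dt\le\sigma^2\int_0^1\Prob(P_t\ne0)\,dt\le\sigma^2\delta .
\]
Since $\E|\Lambda z_t|^4\le\E|\Lambda B_t|^4\le2\sigma^4$, the second has second moment
\[
\int_0^1\E|P_t\Lambda z_t|^2dt\le\sqrt2\,\sigma^2\int_0^1\Prob(P_t\ne0)^{1/2}dt\le\sqrt2\,\sigma^2\delta .
\]
Therefore $\E|\Lambda[B_1]-\Lambda[z_1]|\le6\sigma\sqrt\delta$. Markov's inequality now gives $\Prob(\Lambda[z_1]\ge1)\ge\frac1{144}-72\sqrt{\delta_0}\ge\frac1{200}$.
\end{proof}

\subsection{From Contractions to Unitaries}

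The next lemma may be useful elsewhere. Its proof applies the classical M\"obius transformation of the matrix ball to a permutation matrix drawn from a suitable distribution.

\begin{lemma}\label{dilate}
For every $X\in\cB$ with $\|X\|<1$ there is a random unitary $U\in\cB$ with $\E U=X$ and
\[
\Cov(U-X)=\Theta_X:=\frac{(I-L_{XX^*})(I-R_{X^*X})}{I-\tau(X^*X)} .
\]
\end{lemma}

\begin{proof}
We treat the blocks independently, and by the singular value decomposition we may assume $X=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ with $0\le\sigma_i<1$. Put $s_i=1-\sigma_i^2$ and $S=\sum_is_i$. We must arrange that the entries of $U-X$ are centred and uncorrelated, with variances $s_is_j/S$.

For a cycle $c$ of a permutation $\pi$, put $a_c=\prod_{l\in c}\sigma_l$. Let $Z$ be the permutation matrix of $\pi$, with phases inserted so that their product $\zeta_c$ along each cycle has real part $a_c$. Then $|1-\zeta_ca_c|^2=1-a_c^2$. With $\Delta=(I-X^2)^{1/2}$, define
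\[
U^\pi=\Delta^{-1}(X-Z)(I-XZ)^{-1}\Delta=X-\Delta Z(I-XZ)^{-1}\Delta .
\]
This matrix is unitary, because $(X-Z)^*\Delta^{-2}(X-Z)=(I-XZ)^*\Delta^{-2}(I-XZ)$. Its entries between different cycles vanish. For $i\ne j$ in the same cycle $c$, summing the geometric series gives
\begin{equation}\label{entries}
|U^\pi_{ij}|^2=\frac{s_is_j}{1-a_c^2}\prod_{l\text{ strictly between }j\text{ and }i}\sigma_l^2 ,
\end{equation}
where the cycle is traversed from $j$ to $i$. The sum over $i\neq j$ telescopes to $s_j(1-\prod_{l\in c\setminus j}\sigma_l^2)/(1-a_c^2)\le s_j$. Hence $|U^\pi_{jj}|\ge\sigma_j$.

Choose $\pi$ with probability proportional to $w(\pi)=\prod_c(1-a_c^2)$. To compute with this law, let $T$ be a random set containing each $i$ independently with probability $s_i$. Then $w(\pi)$ is the probability that $T$ meets every cycle of $\pi$.

Fix a set $T$ of size $t\ge1$ and a permutation of $T$. Exactly $(n-1)!/(t-1)!$ permutations $\pi$ have all their cycles meeting $T$ and induce the given permutation as their first return map to $T$. Indeed, one inserts the other points one at a time, each after a point already present. Consequently
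\[
\sum_\pi w(\pi)=\E|T|\,(n-1)!=S\,(n-1)! .
\]
By \eqref{entries}, for $i\ne j$ the number $w(\pi)|U^\pi_{ij}|^2$ is the probability that $T$ meets every cycle, contains $i$ and $j$, and has first return map sending $j$ to $i$. For each $T$ containing $i$ and $j$ there are $(n-1)!$ such permutations $\pi$. Thus $\E|U^\pi_{ij}|^2=s_is_j/S$, and unitarity gives $\E|U^\pi_{jj}|^2=\sigma_j^2+s_j^2/S$.

Given $\pi$, multiply the rows of $U^\pi$ by independent random phases, chosen so that the $j$th diagonal entry has conditional mean $\sigma_j$. This is possible because $|U^\pi_{jj}|\ge\sigma_j$, and it makes the diagonal entries uncorrelated. Finally, conjugate by an independent Haar distributed diagonal unitary. This centres each off-diagonal entry and makes it uncorrelated with all other entries. Neither step changes any modulus.
\end{proof}

If $X$ is small on average, there is room to perturb it before applying Lemma~\ref{dilate}. This yields a gain proportional to $\|Q\|_1$, which will pay for our truncation errors.

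\begin{lemma}\label{absorb}
Let $c_0=10^{-10}$ and $0<\eta<1$. Suppose that $X\in\cB$ satisfies $\|X\|\le1-\eta$ and
\[
s(X):=\tr\rho\,\bigl(L_{XX^*}+R_{X^*X}+\tau(X^*X)+\eta^{-1}\tau(X^*X)^2\bigr)\le c_0 .
\]
Then $\mu(Q)\ge Q[X]+c_0\|Q\|_1$.
\end{lemma}

\begin{proof}
The statement is homogeneous in $Q$, so for this proof we rescale to $\|Q\|_1=1$. Write $s=s(X)$. Let $P$ be the positive spectral projection of $Q$, so that $\tr QP=1/2$.

We first construct a random contraction with covariance close to $P/9$. Let $\Gamma$ be a standard Gaussian vector in $\cH$, and let $\Gamma'$ be $\Gamma$ with its singular values truncated at $3$. By unitary invariance, $\Cov(\Gamma-\Gamma')$ is a scalar on each block. Since $(\sqrt x-3)_+\le(x-9)_+/6$, Lemma~\ref{gauss}(ii) shows that these scalars are less than $10^{-4}$. Put
\[
Z=\tfrac13\,\E[\Gamma'\mid P\Gamma],\qquad S=\Cov(Z).
\]
Then $\|Z\|\le1$ and $\E Z=0$. Also $P\Gamma-3Z=\E[\Gamma-\Gamma'\mid P\Gamma]$ has covariance at most $10^{-4}I$, so $\|9S-P\|\le0.0201$. Hence $S\le I$ and $\tr QS\ge1/20$. Because $I$ is the covariance of a Haar unitary, $S\le I$ implies
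\begin{equation}\label{cp}
\E Z^*AZ\le\tau(A)\quad\text{and}\quad\E ZAZ^*\le\tau(A)\qquad(0\le A\in\cB).
\end{equation}

Put $\Delta=(I-X^*X)^{1/2}$, $\Delta_*=(I-XX^*)^{1/2}$ and $\varepsilon=1/30$, and let
\[
Z'=\Delta_*Z\Delta,\qquad Y=X+\varepsilon Z' .
\]
For unit vectors $\xi,\zeta$ and $x=\min(|X\xi|,|X^*\zeta|)$ we have $|\zeta^*Y\xi|\le x+\varepsilon(1-x^2)\le(1+x)/2$. Thus $\|Y\|\le1-\eta/2$.

The operator $F=L_{\Delta_*}R_\Delta$ is a positive contraction, and $(I-F)^2\le I-F^2\le L_{XX^*}+R_{X^*X}$. By Cauchy--Schwarz, $\|Q(I-F)\|_1\le\sqrt s$. Therefore
\begin{equation}\label{gain}
\E Q[Y]=Q[X]+\varepsilon^2\tr QFSF\ge Q[X]+\varepsilon^2/20-2\sqrt s .
\end{equation}

Lemma~\ref{dilate} gives $\mu(Q)\ge\E Q[Y]+\E\tr Q\Theta_Y$. In terms of the commuting operators $\alpha=L_{YY^*}$, $\beta=R_{Y^*Y}$ and $t=\tau(Y^*Y)$,
\[
\Theta_Y=I-\alpha-\beta+t+\Xi,\qquad \Xi=\frac{(\alpha-t)(\beta-t)}{I-t}.
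\]
As $Q$ is balanced, $\tr Q\Theta_Y=\tr Q\Xi\ge-\tr\rho|\Xi|$. On a block where $\tau(X^*X)\le1/16$ we have $t\le1/4$. On any block, $|\Xi|\le2/\eta$. It follows that
\[
|\Xi|\le2(\alpha^2+\beta^2+t^2)+512\,\eta^{-1}\tau(X^*X)^2 .
\]
From $Y^*Y=Y^*X+\varepsilon X^*Z'+\varepsilon^2Z'^*Z'$ and \eqref{cp} we get
\[
\E(Y^*Y)^2\le3\bigl(X^*X+\varepsilon^2\E Z'^*XX^*Z'+\varepsilon^4I\bigr)\le3\bigl(X^*X+\tau(X^*X)+\varepsilon^4I\bigr).
\]
The analogous bound holds for $YY^*$, and $t^2\le\tau((Y^*Y)^2)$. Hence $\E\tr\rho|\Xi|\le18\varepsilon^4+512s$. Together with \eqref{gain}, this gives
\[
\mu(Q)-Q[X]\ge\varepsilon^2/20-18\varepsilon^4-2\sqrt s-512s\ge c_0 .\qedhere
\]
\end{proof}

All three of our upper bounds are obtained from the following criterion.

\begin{proposition}\label{round}
Let $\kappa$ exceed a sufficiently large absolute constant. Let $z$ be a walk of cost at most $\delta_0$, let $Y$ be a random element of $\cB$, and put $W=Vz_1-Y$. Suppose that
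\begin{enumerate}
\item[(a)] $\E Y^*Y\le I$, $\E YY^*\le I$ and $\E\,\tau(Y^*Y)^2\le2I$;
\item[(b)] $\E M[W]\le6/\kappa^2$;
\item[(c)] with probability at least $1-\frac1{400}$, both $\|Y\|^2\le\kappa$ and $\rho[W]\le c_0\kappa$.
\end{enumerate}
Then $\mu(Q)\ge1/(\kappa+C)$.
\end{proposition}

Condition (a) holds whenever each block of $Y$ is $\preceq$ the corresponding block of $VB_1$, by Lemma~\ref{gauss}(i).

\begin{proof}
Put $\eta=1/\kappa$ and $X=(1-\eta)\kappa^{-1/2}Y$. By (a), $\E s(X)\le5/\kappa$. By (b), Cauchy--Schwarz and $\E\Lambda[z_1]\le1$, we have $\E|\langle MVz_1,W\rangle|\le\sqrt6/\kappa$. By Lemma~\ref{walk} and Markov's inequality, there is an outcome at which the two bounds in (c) hold and
\[
\Lambda[z_1]\ge1,\qquad|\langle MVz_1,W\rangle|\le C/\kappa,\qquad s(X)\le C/\kappa\le c_0 .
\]
At this outcome, \eqref{slack} gives
\[
Q[Y]=\Lambda[z_1]-2\operatorname{Re}\langle MVz_1,W\rangle+Q[W]\ge1-C/\kappa-c_0\kappa\|Q\|_1 .
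\]
Lemma~\ref{absorb} then yields $\mu(Q)\ge(1-1/\kappa)^2\kappa^{-1}(1-C/\kappa)$, as required.
\end{proof}

\subsection{The Two Bounds}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $\kappa=\lceil\frac12\log D-\frac34\log\log D+C_0\rceil$, where $C_0$ is a large absolute constant. Then $\kappa$ is large and $\kappa\ge\frac14\log D$. Take $z=B$ and $G=VB_1$, and let $Y$ be $G$ with its singular values truncated at $\sqrt\kappa$.

Condition (a) holds because $Y^*Y\le G^*G$ and $YY^*\le GG^*$. We have $W^*W\le(G^*G)^3/\kappa^2$, and likewise for $WW^*$. So (b) follows from Lemma~\ref{gauss}(i), \eqref{marg} and $\tr M=1$.

Let $\Pi$ be the spectral projection of $G^*G$ for $(\kappa,\infty)$. The vector $W$ lies in the range of the projection $R_\Pi$, so
\begin{equation}\label{product}
\rho[W]\le\omega(W^*W)\,\tr\rho R_\Pi .
\end{equation}
Since $(\sqrt x-\sqrt\kappa)_+^2\le(x-\kappa)_+^2/(4\kappa)$, Lemma~\ref{gauss}(ii), applied in each block, gives $\E\,\omega(W^*W)\le De^{-\kappa}/(2\kappa)$. Lemma~\ref{gauss}(i) and Stirling's bound give
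\[
\E\Pi\le\kappa!\,\kappa^{-\kappa}I\le e\sqrt\kappa\,e^{-\kappa}I .
\]
Apply Markov's inequality separately to the two factors in \eqref{product}. With probability at least $1-\frac1{400}$,
\[
\rho[W]\le10^6De^{-2\kappa}\kappa^{-1/2}\le c_0\kappa ,
\]
provided $C_0$ is large enough. This is (c). Proposition~\ref{round} and Lemma~\ref{dual} finish the proof.
\end{proof}

Both factors in \eqref{product} contribute an $e^{-\kappa}$, and this is the source of the coefficient $\frac12$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $\kappa=\lfloor\frac12\log D-2\log\log D-\log\log\log D-C_0\rfloor$. We may assume $\kappa\ge9$, since otherwise the claim is trivial. Put
\[
\ell=20\kappa^2\log\kappa,\qquad m=\lceil2\ell e^{\kappa+1}\rceil .
\]
If $C_0$ is large enough, then $m\le\sqrt D/2$.

We claim that there is an $m\times\kappa^2$ matrix $T$, whose rows are unit vectors, such that every $\xi\in\C^{\kappa^2}$ satisfies
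\begin{equation}\label{frame}
|T\xi|^2\le\Bigl(1+\frac1\kappa\Bigr)\frac m{\kappa^2}|\xi|^2,\qquad
\#\Bigl\{j:|(T\xi)_j|\ge\Bigl(1-\frac1\kappa\Bigr)\frac{|\xi|}{\sqrt\kappa}\Bigr\}\ge\ell .
\end{equation}
Choose the rows independently and uniformly. Then $\E\|T^*T-m\kappa^{-2}I\|_2^2\le m$ and $m\ge4\kappa^6$, so the first property holds with probability at least $3/4$.

For a fixed unit vector $\xi$, each row satisfies $|(T\xi)_j|^2\ge1/\kappa$ with probability $(1-1/\kappa)^{\kappa^2-1}\ge e^{-\kappa-1}$. By Chernoff's bound, fewer than $\ell$ rows do so with probability at most $\exp(-5\kappa^2\log\kappa)$. The unit sphere has a $\kappa^{-3/2}$-net of size at most $(3\kappa^{3/2})^{2\kappa^2}\le\exp(4\kappa^2\log\kappa)$. A union bound over the net proves the claim.

The $N$ diagonal matrix units of $\cB$ have total $\omega$-weight $D$, and each has weight at most $\sqrt D\le D/(2m)$. Grouping them greedily produces orthogonal projections $e_1,\dots,e_m\in\cB$ with sum $I$ and $\omega(e_j)\ge D/(2m)$. The Kraus operators $\sum_jT_{ji}e_j$, for $1\le i\le\kappa^2$, define a channel $\Phi\in\mathcal F(\cA)$.

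Let $p=p(\cA)$. There is a random unitary $U\in\cB$ with $\E|U\rangle\langle U|=pJ(\Phi)+(1-p)I$. The vector $y$ with coordinates $y_j=\omega(e_jU)/\omega(e_j)$ satisfies $|y_j|\le1$ and
\[
\E\,yy^*=p\,TT^*+(1-p)\operatorname{diag}\bigl(1/\omega(e_j)\bigr).
\]
Let $T\xi$ be the orthogonal projection of $y$ onto the range of $T$. Then
\[
\E|T\xi|^2\ge pm,\qquad\E|y-T\xi|^2\le2m^2/D\le1/2 .
\]
Put $u=(1-1/\kappa)|\xi|/\sqrt\kappa$. The first part of \eqref{frame} gives $\E u^2\ge p\kappa(1-1/\kappa)^2/(1+1/\kappa)$. The second gives $\ell(u-1)_+^2\le|y-T\xi|^2$, so that $(\E u^2)^{1/2}\le1+(2\ell)^{-1/2}\le1+1/\kappa$. Hence $1/p\ge\kappa(1-1/\kappa)^5\ge\kappa-5$.
\end{proof}

\section{The Case of Small Blocks: Correlation Matrices}

To improve the second term we generate the Gaussian series gradually and stop each block when its norm reaches the threshold. Stopping creates an error. We keep the walk out of the few directions in which $\rho$ is most sensitive to that error.

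\begin{proof}[Proof of \eqref{small}]
Let $\kappa=\log(b\sqrt D)-2\log\log D+C_0$. Given a small absolute constant $\delta>0$, we can choose $C_0$ so that $\kappa$ is large and
\begin{equation}\label{choice}
2b\sqrt D\,e^{1-\kappa}\le\delta\kappa^2 .
\end{equation}
Let $1_k$ be the unit of the $k$th block and put $\rho_k=\tr\rho1_k$. For a set $S$ of blocks, put $1_S=\sum_{k\in S}1_k$ and $A_S=\rho^{1/2}1_SV$. Then
\begin{equation}\label{nuclear}
\|A_S\|_1\le\sum_{k\in S}\|\rho^{1/2}1_k\|_2\|1_kV\|_2\le\sum_{k\in S}\sqrt{\rho_k}\,n_k .
\end{equation}
Let $P_S$ be the spectral projection of $|A_S|$ for $(1,\infty)$. Both $\rank P_S$ and $\|A_S(I-P_S)\|_2^2$ are at most $\|A_S\|_1$.

Run the walk with $P_t=P_{S_{t-}}$, where $S_t$ is the set of blocks of $Vz$ whose norm has reached $\sqrt\kappa$ by time $t$. This is well defined, since $S_t$ changes at most $r$ times. Let $Y(t)$ be $Vz_t$ with each block stopped when it enters $S_t$, and put $Y=Y(1)$. Then $\|Y\|^2\le\kappa$ and
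\[
W=\int_0^11_{S_{t-}}V(I-P_t)\,dB_t .
\]
By optional stopping and Lemma~\ref{walk}, each block of $Y(t)$ is $\preceq$ the corresponding block of $VB_t$. This gives (a). By \eqref{count} and $1/t\ge2-t$, it also gives
\[
\Prob(k\in S_t)\le2be^{1-\kappa}e^{-(\kappa-1)(1-t)} .
\]
Since $\sum_k\sqrt{\rho_k}\,n_k\le\sqrt D$, it follows from \eqref{choice} and \eqref{nuclear} that
\[
\E\|A_{S_t}\|_1\le\delta\kappa^2e^{-(\kappa-1)(1-t)} .
\]
So the cost of the walk is at most $4\sqrt\delta$, and the It\^o isometry gives $\E\rho[W]\le2\delta\kappa$. For small $\delta$ the cost is at most $\delta_0$ and (c) holds.

Finally, $M$ commutes with each $1_k$, and the nonnegative numbers $\tr M1_kVV^*$ sum to $1$. Therefore $\E M[W]\le\max_k\Prob(k\in S_1)\le2be^{1-\kappa}$. As $b^2\le b\sqrt D$, \eqref{choice} gives $b\le\kappa e^{\kappa/2}$, and (b) follows for large $\kappa$. Now apply Proposition~\ref{round} and Lemma~\ref{dual}.
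\end{proof}

Let $\Delta_d$ be the algebra of diagonal matrices. Here the Choi operators of the channels in $\mathcal F(\Delta_d)$ are the correlation matrices, and those of unitary channels are the correlation matrices of rank one. The balanced operators are the Hermitian matrices with zero diagonal. By separation, $1/p(\Delta_d)$ therefore equals the complex Grothendieck constant of the complete graph,
\[
K_\C(d)=\sup_{Q\neq0\text{ balanced}}\ \frac{\max\{\tr QH:H\text{ a correlation matrix}\}}{\max\{z^*Qz:|z_1|=\dots=|z_d|=1\}} .
\]

\begin{corollary}
As $d\to\infty$,
\[
\frac1{p(\Delta_d)}=K_\C(d)=\frac12\log d-2\log\log d+O(\log\log\log d).
\]
\end{corollary}

\begin{proof}
Use the lower bound of Theorem~\ref{main} and \eqref{small}, with $D=d$ and $b=1$.
\end{proof}

\begin{remark}
In this special case the lower bound is due to Wu and Yang \cite[Theorem 5.1]{WY}, who obtain it with the slightly better third term $-\frac12\log\log\log d$. Their upper bound is $\frac12\log d+O(1)$. Inequality \eqref{small} thus reduces the gap between the two bounds from order $\log\log d$ to $\frac12\log\log\log d+O(1)$.
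\end{remark}

\section{The Case of Few Blocks: The Completely Depolarizing Channel}

Stopping a whole block is too wasteful when the block is large. Instead we use the walk to slow down the large singular values, and we make no truncation at all.

The tool is an inequality of Bandeira, Boedihardjo and van Handel \cite{BBH}. Let $X=\sum_i\xi_iH_i$, where the $H_i$ are Hermitian $n\times n$ matrices and the $\xi_i$ are independent real standard Gaussians. Suppose that $\|\sum_iH_i^2\|\le\sigma^2$ and that $\|\sum_ix_iH_i\|_2\le v|x|$ for all real $x$. Then
\begin{equation}\label{bbh}
\E\|X\|\le2\sigma+C\sqrt{\sigma v}\,(\log n)^{3/4}.
\end{equation}
The idea of making $v$ small by discarding a few directions comes from Bansal, Jiang and Meka \cite{BJM}. We need a rectangular version in which only one of the two dimensions appears. Write $\widehat X=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$.

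\begin{lemma}\label{free}
Let $Z=\sum_ig_iA_i$, where $g$ is standard Gaussian and $(A_i)$ is a substochastic family of $\ell\times n$ matrices. Suppose $\|\sum_ix_iA_i\|_2\le v|x|$ for all complex $x$. Then $\E\|Z\|\le C\bigl(1+\sqrt v\,(\log2\ell)^{3/4}\bigr)$.
\end{lemma}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. We have $ZZ^*-\E ZZ^*=\E[(Z+Z')(Z-Z')^*\mid Z]$, and $(Z+Z',Z-Z')$ has the law of $\sqrt2\,(Z,Z')$. Hence
\[
(\E\|Z\|)^2\le\E\|ZZ^*\|\le1+2\,\E\|ZZ'^*\| .
\]
Given $Z'$, the $2\ell\times2\ell$ matrix $\widehat{ZZ'^*}$ satisfies the hypotheses of \eqref{bbh} with parameters $\|Z'\|$ and $v\|Z'\|$. So $\E\|ZZ'^*\|\le\beta\,\E\|Z\|$, where $\beta=2+C\sqrt v\,(\log2\ell)^{3/4}$. It follows that $\E\|Z\|\le1+2\beta$.
\end{proof}

\begin{proof}[Proof of \eqref{few}]
We regard elements of $\cB$ as $N\times N$ matrices, with the usual Hilbert--Schmidt norm. Let $\kappa=\log N-2\log\log N+C_0$, with $C_0$ chosen so that $\kappa$ is large and $Ne^{-\kappa}\le\kappa^2$. Put
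\[
\lambda=\log\kappa,\qquad h=\frac{\sqrt\lambda}{\kappa-1},\qquad m=\lceil3\sqrt\lambda\,\rceil,\qquad t_j=1-jh\quad(0\le j\le m).
\]
We define the walk successively on the intervals cut out by $t_m<\dots<t_0=1$. Take $P_t=0$ for $t\le t_m$.

Write $Y_j=Vz_{t_j}$. Let $\ell_j$ be the number of singular values of $Y_j$ that are at least $\sqrt\kappa$, and let $\Pi_j$ and $\Pi_j'$ project onto the corresponding left and right singular vectors. The positive form
\[
x\longmapsto\|\Pi_j(Vx)\|_2^2+\|(Vx)\Pi'_j\|_2^2
\]
on $\C^q$ has trace at most $2\ell_j$. For $t_j<t\le t_{j-1}$, let $P_t$ be its spectral projection for $(\lambda^{-3},\infty)$. This projection has rank at most $2\lambda^3\ell_j$.

By Lemma~\ref{walk} and \eqref{count},
\begin{equation}\label{ell}
\E\ell_j\le2Ne^{1-\kappa}e^{-j\sqrt\lambda}\le6\kappa^2e^{-j\sqrt\lambda}.
\end{equation}
Hence the cost of the walk is at most $C\lambda^2e^{-\sqrt\lambda/2}\le\delta_0$. Also $\Prob(\|Y_m\|\ge\sqrt\kappa)\le6/\kappa$.

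For $1\le j\le m$, put $G_j=Y_{j-1}-Y_j$. Conditionally on the past at time $t_j$, the matrix $G_j/\sqrt h$ is a Gaussian series with substochastic coefficients. Let
\[
F_j=(I-\Pi_j)Y_j(I-\Pi'_j),\qquad F'_j=(I-\Pi_j)Y_{j-1}(I-\Pi'_j).
\]
Then $Y_{j-1}=\Pi_jY_j\Pi_j'+F_j'+\Pi_jG_j+(I-\Pi_j)G_j\Pi_j'$, and so
\begin{equation}\label{rec}
\|Y_{j-1}\|\le\max\bigl(\|Y_j\|,\|F'_j\|\bigr)+\|\Pi_jG_j\|+\|G_j\Pi_j'\| .
\end{equation}
If $\ell_j\ge1$, Lemma~\ref{free} applies conditionally to $\Pi_jG_j/\sqrt h$ and to $(G_j\Pi'_j)^*/\sqrt h$, with $\ell=\ell_j$ and $v=\lambda^{-3/2}$. By \eqref{ell} and Jensen's inequality, $\E(\log(1+2\ell_j))^{3/4}\le C\lambda^{3/4}$. Thus
\begin{equation}\label{top}
\E\bigl(\|\Pi_jG_j\|+\|G_j\Pi'_j\|\bigr)\le C\sqrt h .
\end{equation}

It remains to control $F'_j$. Put $a=\sqrt{8\lambda h}$ and $\theta=a/h$, and note that $\theta\ge4\sqrt\kappa$. Odd moments of a Gaussian series vanish, and $i!/(2i)!\le2^{-i}/i!$. So Lemma~\ref{gauss}(i) bounds the conditional expectation of $\exp\bigl(\theta(\widehat{F_j'}-\widehat{F_j})\bigr)$ by $e^{\theta^2h/2}I$. Let $\sigma_i<\sqrt\kappa$ be the singular values of $F_j$. The Golden--Thompson and Markov inequalities give
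\[
\Prob\bigl(\|F_j'\|\ge\sqrt\kappa+a\bigr)\le e^{-\theta(\sqrt\kappa+a)+\theta^2h/2}\,\E\tr e^{\theta\widehat{F_j}}\le2\kappa^{-4}\,\E\sum_ie^{-\theta(\sqrt\kappa-\sigma_i)} .
\]
For an integer $u\ge1$, the expected number of $i$ with $\sigma_i\ge\sqrt\kappa-u/\sqrt\kappa$ is at most $2Ne^{1-\kappa+2u}\le6\kappa^2e^{2u}$. This follows from \eqref{count} applied to $Y_j$ when $\kappa-2u\ge1$, and it is trivial otherwise. The last expectation above is therefore at most $\sum_{u\ge1}6\kappa^2e^{2u}e^{-4(u-1)}\le C\kappa^2$. Consequently $\Prob(\|F'_j\|\ge\sqrt\kappa+a)\le C\kappa^{-2}$.

Now iterate \eqref{rec}, using a union bound over $j$ and Markov's inequality with \eqref{top}. With probability at least $1-\frac1{400}$,
\[
\|Y_0\|\le\sqrt\kappa+a+Cm\sqrt h\le\sqrt\kappa+C\lambda^{3/4}/\sqrt\kappa .
\]
So Proposition~\ref{round} applies with $Y=Y_0$, with $W=0$, and with $\kappa+C\lambda^{3/4}$ in place of $\kappa$. Since $\sqrt D\le N\le D$, Lemma~\ref{dual} gives \eqref{few}.
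\end{proof}

For $\cA=\C I_d$ we have $N=d$ and $D=d^2$. The lower bound of Theorem~\ref{main} and \eqref{few} then give the best constant in Watrous' theorem to second order.

\begin{corollary}
Let $p_d$ be the largest $p$ such that $p\Phi+(1-p)\delta_d$ is mixed unitary for every unital channel $\Phi$ on $M_d$. Then, as $d\to\infty$,
\[
\frac1{p_d}=\log d-2\log\log d+O\bigl((\log\log d)^{3/4}\bigr).
\]
\end{corollary}

\begin{remark}
We expect that $1/p(\cA)=\frac12\log D-(2+o(1))\log\log D$ for all algebras, but we have not proved this. For a commutant with many large blocks, our results show only that the coefficient lies between $\frac34$ and $2$. The argument of Section~4 loses a factor $b$ by stopping entire blocks. The argument of this section ignores $\rho$, and so it loses a factor $N/\sqrt D$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMMN} N.~Alon, K.~Makarychev, Y.~Makarychev and A.~Naor, Quadratic forms on graphs, \emph{Invent. Math.} 163 (2006), 499--522.

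\bibitem{BBH} A.~S.~Bandeira, M.~T.~Boedihardjo and R.~van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023), 419--487.

\bibitem{BJM} N.~Bansal, H.~Jiang and R.~Meka, Resolving matrix Spencer conjecture up to poly-logarithmic rank, \emph{Proc. STOC}, 2023.

\bibitem{BD} B.~V.~R.~Bhat and R.~Devendra, On regions of mixed unitarity for semigroups of unital quantum channels, arXiv:2512.23598.

\bibitem{Buc} A.~Buchholz, Operator Khintchine inequality in non-commutative probability, \emph{Math. Ann.} 319 (2001), 1--16.

\bibitem{CW} M.~Charikar and A.~Wirth, Maximizing quadratic programs: extending Grothendieck's inequality, \emph{Proc. FOCS}, 2004, 54--60.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, Random matrices and $K$-theory for exact $C^*$-algebras, \emph{Doc. Math.} 4 (1999), 341--450.

\bibitem{KK} M.~Kotowski and M.~Kotowski, Randomized simulation of quantum channels using small ancilla, arXiv:2606.08784.

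\bibitem{Kri} D.~W.~Kribs, Quantum channels, wavelets, dilations and representations of $\mathcal O_n$, \emph{Proc. Edinb. Math. Soc.} 46 (2003), 421--433.

\bibitem{KLPR} D.~W.~Kribs, J.~Levick, R.~Pereira and M.~Rahaman, Operator algebra generalization of a theorem of Watrous and mixed unitary quantum channels, \emph{J. Phys. A} 57 (2024), 115303.

\bibitem{LM} S.~Lovett and R.~Meka, Constructive discrepancy minimization by walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582.

\bibitem{NRT} A.~Nemirovski, C.~Roos and T.~Terlaky, On maximization of quadratic form over intersection of ellipsoids with common center, \emph{Math. Program.} 86 (1999), 463--473.

\bibitem{Wat} J.~Watrous, Mixing doubly stochastic quantum channels with the completely depolarizing channel, \emph{Quantum Inf. Comput.} 9 (2009); arXiv:0807.2668.

\bibitem{WY} J.~Wu and F.~Yang, Quantitative bounds for graph Grothendieck constants, arXiv:2612.07169.

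\end{thebibliography}

\end{document}
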